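\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theo}{Theorem}[section]
\newcommand{\ov}{\overline}
\newcommand{\qed}{\hfill$\Box$}

\title{Competing Salesmen in a Race:\\ A Short Proof of PSPACE-Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Competing Salesmen Problem (CSP), two players walk on a graph, and
each tries to be the first visitor of a majority of the customers.
Fekete, Fleischer, Fraenkel, and Schmitt showed that this game is
PSPACE-complete, even on bipartite graphs with the two starting vertices
at distance~2.

We give a short, self-contained proof of their theorem. The game is turned
into a race for a fixed number of customers, in which a player who has
wasted no time can always finish at a cost of two extra moves. Hence only
opponents who waste at most two moves need to be considered. The graph is
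bipartite by construction, and the proof holds with or without passing.
\end{abstract}

\noindent
{\bf Keywords:} Combinatorial games, PSPACE-completeness, quantified Boolean
formulas, Competing Salesmen Problem (CSP).

\medskip\noindent
{\bf Classification:} 68Q17, 91A43, 91A46

\section{Introduction}
\label{se:intro}

A traveling salesman who has the market to himself only cares about the
length of his tour. Once he has a rival, what counts is who arrives first.
Fekete, Fleischer, Fraenkel, and Schmitt~\cite{FFFS} modeled this by the
{\em Competing Salesmen Problem} (CSP).

An instance consists of a graph $G=(V,E)$, a set $V_C\subseteq V$ of
{\em customers}, and starting vertices $v_I,v_{II}\notin V_C$ for players I
and II. The players alternate, with I going first. In his turn, a player
steps along an edge; in one version of the rules, he may also pass. The
first player to visit a customer {\em captures} it. Vertices can be visited
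any number of times, and by both players at once. Play stops when no
remaining customer can be reached, and a player wins if he has then
captured more customers than his opponent. With one salesman on each side,
as here, the game is denoted by CSP$(1,1)$.

The main theorem of~\cite{FFFS} says that CSP$(1,1)$ is PSPACE-complete,
even for bipartite graphs and starting vertices at distance~2. The
difficulty is that nothing stops a player from turning around, or from
using a gadget in the wrong direction. The original reduction discourages
this by ladders between the variable gadgets, combines them with triangles
for the clauses and a tie-breaking customer, and subdivides all edges to
obtain a bipartite graph. Its analysis counts the customers won in an
intended line of play, and then discusses deviations, leaving one
accounting argument to the reader.

Our reduction needs no ladders, triangles, tie-breaker, or final
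subdivision. A clause gadget is a single vertex with paths of three
different lengths, and one pendant path at each customer of this graph
disposes of all slow deviations at once. The remaining ones are settled by
comparing path lengths.

\section{Preliminaries}
\label{se:prelim}

We know of no proof of the theorem other than that of~\cite{FFFS}. From
that paper we take the {\em cache}, a remote supply of customers that
converts a small lead into a win, as well as the idea of letting each
player set his variables on his own chain of diamonds, which is later
inspected through long paths. Diamonds go back to work on
Geography~\cite{Schaefer,LS}. See~\cite{Bod,Mil,FG,Okada} for the hardness of
related games with two tokens, in which used vertices or edges disappear.
Closest to our construction is Miltzow's reduction for Tron~\cite{Mil}. It
also has long paths from clauses to literals, and its pendant ``spare
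paths'' resemble our exits.

The only result we use is the PSPACE-completeness of Quantified
3SAT~\cite{SM}. After negating the formula and inserting dummy variables,
it states that deciding the truth of
\[
\Phi\;=\;\exists x_1\forall y_1\cdots\exists x_n\forall y_n\;
(T_1\vee\cdots\vee T_m)
\]
is PSPACE-complete, where each {\em term} $T_j$ is a conjunction of three
literals. By repeating a term, we may assume $m\ge2$. Suppose that
$x_1,y_1,\ldots,x_n,y_n$ are set in this order, the $x_i$ by I and the
$y_i$ by II. If $\Phi$ is true, I has a strategy that makes some term true.
If $\Phi$ is false, II has a strategy that makes all terms false.

{\em Round} $t$ of the CSP consists of the $t$-th turn of I followed by the
$t$-th turn of II. A turn without a capture is {\em wasted}. A pass does
not count as a {\em step}, and a walk is {\em clean} if each of its steps
captures a customer. The length of a path is its number of edges.

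Section~\ref{se:complexity} contains the proof, and Section~\ref{se:conc}
some closing comments.

\section{Complexity}
\label{se:complexity}

\begin{theo}[Fekete, Fleischer, Fraenkel, Schmitt]
\label{th:pspace}
It is PSPACE-complete to decide whether player~{\rm I} can force a win in
{\rm CSP$(1,1)$}. This remains true for undirected bipartite graphs with
starting vertices at distance~$2$, whether or not passing is allowed.
\end{theo}

\noindent{\bf Proof:}
Membership in PSPACE follows as in~\cite{FFFS}. A position records the two
locations, the player to move, the remaining customers, and the scores. If
I can force a win, let him do so in the smallest worst-case number of
turns, from every position. Then no position repeats. At most $2|V|^2$
positions occur between consecutive captures, so he wins within
$O(|V|^3)$ turns. The game tree can be searched to this depth in polynomial
space.

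For hardness, let $\Phi$ be as in Section~\ref{se:prelim}, and put
\[
\ell=2n+4,\qquad K=4\ell-1 .
\]
Note that $\ell$ is even and $K$ is odd. The graph $G$ has three parts.

\medskip\noindent
{\bf The core} (see Figure~\ref{fi:core}).
\begin{itemize}
\item The {\em track} of I has vertices $s_0=v_I,s_1,\ldots,s_n$, and
literal vertices $x_i,\ov{x}_i$, both adjacent to $s_{i-1}$ and $s_i$, for
$1\le i\le n$. It ends with a {\em tail} of length~3 from $s_n$ to a vertex
$w$. The track of II is a copy with literals $y_i,\ov{y}_i$, which starts
at $v_{II}$ and ends at a vertex $u$. Running through either track takes
$\ell-1$ steps.
\item A vertex $o$ is adjacent to $v_I$ and $v_{II}$.
\item Each term $T_j$ has a {\em term vertex} $c_j$, from which new paths,
called {\em spokes}, lead to the tracks: one of length $\ell$ to $u$, one
of length $2\ell$ to each literal of $T_j$, and one of length $3\ell$
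to~$w$.
\end{itemize}
All core vertices except $o$, $v_I$, and $v_{II}$ are customers. Capturing
a literal stands for making it true.

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[x=1.35cm,y=1cm,
  c/.style={circle,draw,inner sep=0pt,minimum size=7mm},
  e/.style={rectangle,draw,inner sep=1pt,minimum size=7mm}]
\node[e] (o) at (-0.8,0) {$o$};
\node[e] (s0) at (0,1.9) {$v_I$};
\node[c] (x1) at (1,2.6) {$x_1$};
\node[c] (nx1) at (1,1.2) {$\ov{x}_1$};
\node[c] (s1) at (2,1.9) {$s_1$};
\node[c] (x2) at (3,2.6) {$x_2$};
\node[c] (nx2) at (3,1.2) {$\ov{x}_2$};
\node[c] (s2) at (4,1.9) {$s_2$};
\node[c] (a1) at (5,1.9) {};
\node[c] (a2) at (6,1.9) {};
\node[c] (w) at (7,1.9) {$w$};
\node[e] (t0) at (0,-1.9) {$v_{II}$};
\node[c] (y1) at (1,-1.2) {$y_1$};
\node[c] (ny1) at (1,-2.6) {$\ov{y}_1$};
\node[c] (t1) at (2,-1.9) {};
\node[c] (y2) at (3,-1.2) {$y_2$};
\node[c] (ny2) at (3,-2.6) {$\ov{y}_2$};
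\node[c] (t2) at (4,-1.9) {};
\node[c] (b1) at (5,-1.9) {};
\node[c] (b2) at (6,-1.9) {};
\node[c] (u) at (7,-1.9) {$u$};
\node[c] (cj) at (7,0) {$c_j$};
\draw (s0)--(o)--(t0);
\draw (s0)--(x1)--(s1)--(x2)--(s2)--(a1)--(a2)--(w);
\draw (s0)--(nx1)--(s1)--(nx2)--(s2);
\draw (t0)--(y1)--(t1)--(y2)--(t2)--(b1)--(b2)--(u);
\draw (t0)--(ny1)--(t1)--(ny2)--(t2);
\draw[dashed] (cj)--node[right]{$3\ell$}(w);
\draw[dashed] (cj)--node[right]{$\ell$}(u);
\draw[dashed] (cj)--node[above]{$2\ell$}(nx2);
\draw[dashed] (cj)--node[below]{$2\ell$}(y2);
\draw[dashed] (cj) to[out=180,in=40] node[above,pos=0.6]{$2\ell$} (y1);
\end{tikzpicture}
\caption{The core for $n=2$, showing one term
$T_j=\ov{x}_2\wedge y_1\wedge y_2$. Circles are customers. Dashed lines are
spokes, with a customer on every vertex.}
\label{fi:core}
\end{center}
\end{figure}

\medskip\noindent
{\bf The exits.} To every customer of the core, attach a pendant path, its
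{\em exit}, consisting of two non-customers followed by $K$ customers. In
the exit at $u$, omit the two non-customers.

Let $H$ be the core together with the exits, and suppose it has $h$
vertices and $M$ customers. Clearly $h\ge M\ge 2K$. Since all spokes have
even length, $H$ is bipartite. We color it so that $v_I$ and $v_{II}$ are
white, while the literals, the term vertices, $u$, and $w$ are black.

\medskip\noindent
{\bf The cache.} Join every black vertex of $H$ to a new vertex $r$ by its
own {\em access path} of length $L=4h$. Neither $r$ nor the inner vertices
of these paths are customers. Attach to $r$ a pendant path of $M-2K+1$
customers, the {\em cache}.

\medskip
The resulting graph $G$ is connected and bipartite, it can be built in
polynomial time, and $v_I$ and $v_{II}$ are at distance~2. Say that a
player {\em qualifies} when he stands on a black vertex of $H$ and has
captured at least $K$ customers.

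\medskip\noindent
{\bf Claim.} {\em If $X$ is the first player to qualify, and he does so
within $h$ rounds, then he can force a win.}

\medskip
There are $2M-2K+1$ customers in $G$. So it suffices for $X$ to capture
$M-K+1$ of them, after which he can end the game by visiting those that
remain. Let $Y$ be his opponent, and let $f$ denote the distance to $r$.
It is $L$ on the black vertices of $H$, and $L+1$ on the white ones.

Player $X$ starts on a walk of length at most $2h$ through all of $H$.
This would end by round $3h$, before anybody can reach $r$. If
$f(X)\le f(Y)$ at one of his turns, he abandons the walk and runs to $r$.
He arrives first and takes the whole cache, for a total of at least
$K+(M-2K+1)=M-K+1$.

Otherwise, $f(Y)<f(X)$ at all his turns during the walk. At the first one,
$f(Y)<L$, so $Y$ is inside an access path. He entered it from a black
vertex without qualifying, so he has at most $K-1$ customers. At the later
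ones, $f(Y)\le L$, so $Y$ never visits a white vertex of $H$. Thus he is
confined to his access path and captures nothing more. Now $X$ gets all
other customers of $H$, at least $M-K+1$. This proves the claim.

\medskip
It remains to determine who qualifies first. This race will be over by
round $K+2\le h$, so we may regard the access paths as dead ends without
customers. Nobody can qualify before round $K$.

\medskip\noindent
{\bf Remarks.}
\begin{itemize}
\item[(a)] Every term vertex is at distance $2\ell-1$ from $v_{II}$, via
$u$, and at distance $2\ell+1$ from $v_I$. It is at distance at least
$2\ell$ from $w$ and from every other term vertex. All this is read off
from the spoke lengths.

\item[(b)] A clean walk from a starting vertex cannot use $o$, an access
path, or any exit except the one at $u$. In particular, it cannot leave a
spoke before its far end. If it doubles back on the track, to the second
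literal of a variable, then it can only continue into a spoke. Hence a
clean walk of at least $\ell-1$ steps either runs through its track, taking
one literal of the $i$-th variable in step $2i-1$, or it turns into a spoke
at a literal, after at most $2n+1=\ell-3$ steps.

\item[(c)] Suppose a player has wasted no turn and has just captured a core
vertex $v$. His opponent has only one turn before he moves again, and so
cannot enter the exit at $v$ ahead of him. By taking this exit, he
qualifies by round $K+2$, and by round $K$ if $v=u$. (After an odd number
of steps he is on a black vertex.)
\end{itemize}

The intended play is as follows. Both players run through their tracks.
Then I chooses a term $T_j$ and heads for $c_j$, which would be his $K$-th
customer. Player II has to get there first, and then needs $2\ell$ more
customers. A spoke to a literal provides them exactly if that literal is
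false.

In both strategies below, the player follows a {\em route} of $K$ steps
through customers, which he chooses as he goes. If he finds that the next
vertex has been captured, we say he is {\em blocked}, and he takes the exit
at his current vertex. The first step is never blocked. By~(c), he
qualifies in round $K$ if he is never blocked, and by round $K+2$ in any
case. On his track, he picks literals by his winning strategy for $\Phi$,
as long as the opponent's captures specify one value for each earlier
variable, and arbitrarily otherwise.

\medskip\noindent
{\bf Suppose that $\Phi$ is true.}
Player I runs through his track, and is at $w$ after round $\ell-1$. If II
is then inside a spoke of some $c_k$, player I chooses any $j\ne k$.
Otherwise he chooses a term $T_j$ whose literals have all been captured, or
an arbitrary term if there is none. His route continues along the spoke
from $w$ to $c_j$, for a total of $(\ell-1)+3\ell=K$ steps.

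Assume that II qualifies first. As I moves first in each round, II must
block I by a capture in round $K-1$ or earlier, and must qualify by round
$K+1$. Qualifying takes an odd number of steps, so II makes exactly $K$
steps. Thus his walk is clean, and he passes at most once.

By~(a), II meets no term vertex before round $2\ell-1$. By then, I has
captured $w$ and the first $\ell$ inner vertices of his spoke. A clean walk
can therefore block him only by reaching $c_j$. Moreover, $c_j$ must be the
first term vertex that II meets, as he cannot meet a second one before
round $(2\ell-1)+2\ell=K$.

If II had turned into a spoke at a literal, then by~(b) he would have been
inside it after round $\ell-1$, and I would have chosen a different term
vertex. So II has run through his track. He has set $y_i$ by round $2i$,
before I set $x_{i+1}$ in round $2i+1$. Hence I has followed his winning
strategy, and all literals of $T_j$ have been captured.

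Now II arrives at $c_j$ from $u$ with $2\ell-1$ customers, and needs
$2\ell$ more from one further spoke. A spoke to a literal offers only its
$2\ell-1$ inner vertices. The spoke to $w$ offers at most
$(3\ell-1)-\ell=2\ell-1$. This is a contradiction, so I qualifies first.

\medskip\noindent
{\bf Suppose that $\Phi$ is false.}
Player II runs through his track to $u$. By~(a), he cannot be blocked on
a shortest path to a term vertex, since I could then reach that vertex in
$2\ell-1$ steps. At $u$, he considers the first $\ell$ turns of I. If one
of them was wasted, II takes the exit at $u$ and qualifies in round $K$,
while I needs at least $K+1$ rounds.

Otherwise, by~(b), I is inside a spoke of some $c_j$. Player II goes to
$c_j$ and captures it in round $2\ell-1$. His route ends with $2\ell$ steps
along another spoke $S$ of $c_j$, whose far end $z$ is chosen as follows.
\begin{itemize}
\item[(i)] If I has run through his track and entered his spoke at $w$,
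then II has followed his winning strategy. Let $z$ be a false literal
of~$T_j$.
\item[(ii)] If I has entered his spoke at a literal, let $z=w$.
\end{itemize}
In both cases, $z$ and the inner vertices of $S$ are uncaptured after round
$\ell$.

Player I cannot qualify in round $K$: his walk would have to stay clean, so
it would lead him along his spoke to $c_j$ by round $K$, but II has
captured $c_j$ before he arrives. So II qualifies first unless he is
blocked on $S$. If I enters $S$ from $c_j$, he is behind II. To block, he
must therefore reach $z$ by round $K$.

In case~(i), the spokes at $w$ bring him to a term vertex in round $K$ at
the earliest, which is too late. So he must walk back over his tail. In
case~(ii), going through $c_j$ brings him to $w$ no earlier than round
$(2\ell+1)+2\ell>K$, by~(a). So he must walk back out of his spoke, and
by~(b) he is at least three steps deep. Either way he wastes at least three
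turns by round $K$. He then has fewer than $K$ customers after round $K+2$,
by which time II has qualified. So II qualifies first.

\medskip
By the claim, I can force a win if $\Phi$ is true, and II can force a win
if $\Phi$ is false.
\qed

\bigskip
Ties and endless play do not occur when the winner follows these
strategies. So it is equally hard to decide whether I can avoid a loss.
Hardness for directed graphs follows by replacing each edge with two
opposite arcs.

\section{Conclusions}
\label{se:conc}

We have proved the PSPACE-completeness of the CSP by a reduction whose
outcome is decided within the first $K+2=8n+17$ rounds. The claim about the
cache does not depend on the formula: it applies to any connected bipartite
graph with at least $2K$ customers. It may therefore be useful for other
variants of the game. Our graphs have unbounded degree and need not be
planar, so the proof says nothing about these restrictions, nor about the
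questions on trees raised in~\cite{FFFS}.

\end{document}
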